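\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{\IN^{\IN}}
\newcommand{\Cantor}{\{0,1\}^\omega}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\ball}{B}
\newcommand{\cball}{\overline{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\person}[1]{\textsc{#1}}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{myexample}[theorem]{Example}{\bfseries}{\itshape}
\spnewtheorem{myquestion}[theorem]{Question}{\bfseries}{\itshape}

\begin{document}
\setcounter{tocdepth}{2}
\title{Relative Computability and Henkin-Continuity\\ of Relations beyond Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
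\titlerunning{Henkin-Continuity beyond Compactness}
\institute{}
\maketitle

\begin{abstract}
A function between admissibly represented spaces is computable relative to
some oracle iff it is sequentially continuous. Pauly and Ziegler found a
counterpart for relations, $\omega$-fold Henkin-continuity. Their theorem
concerns real relations that have a compact domain in $\IR^d$ and map
compact sets to compact sets.

We remove both compactness hypotheses. Up to the choice of a compatible metric
on the domain, the same formula characterizes relative computability of all
relations with complete values between separable metric spaces. With one more
conjunct it does so for \emph{arbitrary} relations. An equivalent condition, the
lifting of transfinite sequences, works on every admissibly represented domain,
and we determine exactly the Hausdorff codomains for which it is correct for
all closed-valued relations.

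We also determine how often the Henkin quantifier must be iterated.
For relations with at most $k$ values, $k$ iterations suffice and $k-1$ do not.
For compact relations on $[0,1]$ the hierarchy is strict through all countable
ordinals, and relative computability is $\mathbf{\Sigma}^1_1$-complete.
\end{abstract}
\begin{center}
\begin{minipage}{0.9\textwidth}
\renewcommand{\contentsname}{}\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}
An oracle can supply any countable amount of information, but it cannot let a
machine read infinitely much of its input before answering. For functions this is
the only obstacle: computability relative to some oracle coincides with sequential
continuity, as shown by \person{Kreitz} and \person{Weihrauch} for countably based
spaces \cite{KW} and by \person{Schr\"oder} for all admissibly represented ones
\cite{Schroeder}. For a relation $f:X\toto Y$ the machine may output any
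$y\in f(x)$, and its choice may depend on how $x$ is encoded. Here the matching
notion of continuity is much harder to identify.

We identify relations with their graphs and take them to be total; a partial
relation is treated by passing to its domain. Spaces are nonempty.
A \emph{tightening} of $f$ is a total $g\subseteq f$, and a \emph{selection} is a
single-valued tightening. Write $f^{-1}[V]:=\{x:f(x)\cap V\neq\emptyset\}$, and call
$f$ \emph{strongly continuous} (or lower semicontinuous) if $f^{-1}[V]$ is open
for all open $V$. Call $f$ \emph{pointwise} closed, complete, or finite if every
set $f(x)$ is so, and \emph{compact} if its graph is.
Open and closed balls are denoted by $\ball$ and $\cball$.

Following \person{Pauly} and \person{Ziegler} \cite{PZ}, a relation between metric
spaces is \emph{$\omega$-fold Henkin-continuous} if
\begin{multline}\label{e:Omega}
\exists\delta_1,\delta_2,\ldots>0\quad
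\forall x_1\in X\;\exists y_1\in Y\;\forall x_2\in X\;\exists y_2\in Y\cdots:\\
y_1\in f(x_1)\;\wedge\;\bigwedge\nolimits_{\ell\geq1}
\Big(x_{\ell+1}\in\cball(x_\ell,\delta_\ell)\rightarrow
y_{\ell+1}\in f(x_{\ell+1})\cap\cball(y_\ell,2^{-\ell})\Big).
\end{multline}
This means that some strategy, choosing $y_\ell$ as a function of
$x_1,\ldots,x_\ell$, always makes the second line true.
Our starting point consists of two characterizations:

\begin{fact}\label{f:Known}
\begin{enumerate}
\item[a)] {\rm\cite{BH}} A pointwise closed relation from a separable metric space to
a complete separable metric space is relatively computable iff it has a strongly
continuous tightening.
\item[b)] {\rm\cite{PZ}} Let $K\subseteq\IR^d$ be compact and let $f:K\toto\IR$ map
compact sets to compact sets. Then $f$ is relatively computable iff it is
$\omega$-fold Henkin-continuous.
\end{enumerate}
\end{fact}
The work \cite{PZ} also exhibits a strict hierarchy of finite iterations of the
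Henkin quantifier, and asks whether b) extends to compact metric spaces.
\person{Lim} and \person{Ziegler} \cite{LZ} have since obtained a quantitative
version for compact metric spaces with suitable representations.
In another direction, \person{Pauly} and \person{Sold\`a} \cite{PS} showed that
discontinuity of a relation with codomain $\IN$ is visible on a convergent sequence.
\person{Mourad} \cite{Mourad} ranks discontinuities of relations on Baire space by
countable ordinals. He describes the rank both by a game and by restrictions to
sets of bounded Cantor--Bendixson rank, and shows that every rank occurs.
The absence of all these discontinuities does not in general imply relative computability.

The present work improves Fact~\ref{f:Known}b) in three respects.
\begin{itemize}
\item Theorem~\ref{t:Main} extends it to all separable metric spaces and all
pointwise complete relations, and with one additional conjunct to all relations.
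Example~\ref{x:Sharp} shows that its provisos are needed.
\item Theorem~\ref{t:Lifting} gives a metric-free form, valid on all admissibly
represented domains. There even Fact~\ref{f:Known}a) fails.
Theorem~\ref{t:Codomain} identifies the Hausdorff codomains that it covers.
\item The infinitary formula may be replaced by $k$ Henkin quantifiers if there are
at most $k$ values (Theorem~\ref{t:Main}c). In general it can be replaced neither
by a countable number of iterations (Theorem~\ref{t:Hierarchy}) nor by
any Borel condition (Theorem~\ref{t:Analytic}).
\end{itemize}

\section{Sequential Continuity for Relations}
Recall that a continuous surjection $\xi:D\to X$ with $D\subseteq\Baire$ is an
\emph{admissible representation} if every continuous $\varphi:Z\to X$ with
$Z\subseteq\Baire$ equals $\xi\circ\Phi$ for some continuous $\Phi:Z\to D$.
It is \emph{total} if $D=\Baire$. Every $T_0$ quotient of a separable metric space
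has an admissible representation \cite{Schroeder,Survey}. For a metric space with dense
sequence $(a_i)$ one may take the \emph{Cauchy representation}: $\xi(p)=x$ iff
$d(a_{p(n)},x)\leq2^{-n}$ for all $n$.

Given admissible representations $\xi$ of $X$ and $\upsilon$ of $Y$, a relation
$f:X\toto Y$ is \emph{relatively computable} iff it has a continuous \emph{realizer},
that is, a continuous $R$ with $\upsilon(R(p))\in f(\xi(p))$ for all $p$ in the domain of
$\xi$ \cite{Weihrauch}. Admissibility immediately gives

\begin{observation}\label{o:Selection}
The relation $f$ is relatively computable iff $f\circ\xi$ has a continuous selection,
iff $f\circ\varphi$ has one for every continuous $\varphi:Z\to X$ with $Z\subseteq\Baire$.
\end{observation}
We shall use the zero-dimensional selection theorem of \person{Michael} \cite{Michael56}:

\begin{fact}\label{f:Michael}
Every strongly continuous, pointwise closed relation from a subspace of $\Baire$ to a
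complete metric space has a continuous selection.
\end{fact}
Continuity of a function is tested on convergent sequences. Relations need longer ones.

\begin{definition}\label{d:Lift}
Let $f:X\toto Y$ be a relation between topological spaces.
\begin{enumerate}
\item[a)] For a countable ordinal $\gamma$, a \textsf{$\gamma$-sequence} is a map
$\varphi:[0,\gamma]\to X$ that is continuous for the order topology.
A \textsf{lift} of $\varphi$ is a continuous selection of $f\circ\varphi$.
Say that $f$ \textsf{lifts sequences} if every $\gamma$-sequence has a lift,
for every countable $\gamma$.
\item[b)] For open $U\subseteq X$, $V\subseteq Y$ and an ordinal $\alpha$, let
$\LL_\alpha(U,V)$ assert that every $\gamma$-sequence in $U$ with countable
$\gamma<\omega^{1+\alpha}$ has a lift with values in $V$.
\item[c)] Let $f^{(\alpha)}$ consist of those $(x,y)\in f$ such that for each open
$V\ni y$ there is an open $U\ni x$ with $\LL_\alpha(U,V)$. This relation may be partial.
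\end{enumerate}
\end{definition}
Thus $\LL_0(U,V)$ says $U\subseteq f^{-1}[V]$, and $f^{(0)}$ is the set of
\emph{points of continuity} of $f$. At a limit ordinal, $\LL_\alpha$ is the conjunction
of its predecessors. Both $\LL_{\omega_1}(X,Y)$ and $\LL_{\omega_1+1}(X,Y)$ say that $f$
lifts sequences.

Discarding points of discontinuity transfinitely often goes back to \person{Brown}
\cite{Brown}. On Baire space, Items~a) and b) below are a variant of
\person{Mourad}'s description of his rank \cite{Mourad}; and the `if' in c) also
follows from \cite{Michael81}. We include all proofs.

\begin{lemma}\label{l:Lift}
Let $X,Y$ be separable metric spaces, $f:X\toto Y$, and $U,V$ open.
\begin{enumerate}
\item[a)] If $\LL_{\alpha+1}(U,V)$ holds, then $f^{(\alpha)}(x)$ meets $V$ for every $x\in U$.
\item[b)] For countable $\alpha$ the converse holds.
\item[c)] $f$ lifts sequences iff it has a strongly continuous tightening.
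\item[d)] If every $f(x)$ has at most $k$ elements and $\LL_k(X,Y)$ holds, then $f$ lifts sequences.
\end{enumerate}
\end{lemma}
\begin{proof}
Abbreviate $\theta:=\omega^{1+\alpha}$. The ordinals below $\theta$ are closed under addition.
\begin{enumerate}
\item[a)] Suppose $x\in U$ and $f^{(\alpha)}(x)\cap V=\emptyset$. By the Lindel\"of
property, the nonempty set $f(x)\cap V$ is covered by open sets $V_0,V_1,\ldots$
such that $\LL_\alpha(U',V_n)$ fails for all $n$ and all open $U'\ni x$.
List each of these sets infinitely often. Choose a $\gamma_n$-sequence $\varphi_n$ in
$U\cap\ball(x,2^{-n})$, with $\gamma_n<\theta$, that has no lift in $V_n$.

Concatenate $\varphi_0,\varphi_1,\ldots$ and append $x$. The blocks are clopen intervals
and their images converge to $x$. So the result is a $\gamma$-sequence in $U$, where
$\gamma=\sum_n(\gamma_n+1)$ is countable and at most $\theta$.
By hypothesis it has a lift $\psi$ in $V$. Now $\psi(\gamma)$ lies in some $V_m$, hence
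$\psi$ maps almost all blocks into $V_m$. One of them has an index $n$ with $V_n=V_m$,
contrary to the choice of $\varphi_n$.

\item[b)] We use induction on $\alpha$. Since
$f^{(\alpha)}\subseteq f^{(\beta)}\subseteq f$ for $\beta<\alpha$, we have
$\LL_0(U,V)$ and all $\LL_{\beta+1}(U,V)$, and therefore $\LL_\alpha(U,V)$.
An interval $[0,\gamma]$ with $\gamma<\theta\cdot\omega$ splits into finitely many
clopen intervals, each isomorphic to some $[0,\gamma']$ with $\gamma'\leq\theta$.
So it remains to lift a $\theta$-sequence $\varphi$ in $U$.

Let $x:=\varphi(\theta)$ and $y\in f^{(\alpha)}(x)\cap V$. For
$V_n:=V\cap\ball(y,2^{-n})$ take open $U_n\ni x$ with $\LL_\alpha(U_n,V_n)$.
Choose $\theta_0<\theta_1<\cdots$ with supremum $\theta$ such that $\varphi$ maps
$(\theta_n,\theta]$ into $U_n$. Lift $\varphi$ into $V$ on $[0,\theta_0]$ and into $V_n$
on $(\theta_n,\theta_{n+1}]$, and send $\theta$ to $y$. This map is continuous.

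\item[c)] If $f$ lifts sequences, then $g:=f^{(\omega_1)}$ is total by a).
Given $(x,y)\in g$ and open $V\ni y$, take open $U\ni x$ with $\LL_{\omega_1}(U,V)$.
Then $U\subseteq g^{-1}[V]$, again by a). So $g$ is strongly continuous.

Conversely let $g$ be a strongly continuous tightening. We show by induction on countable
$\alpha$ that $\LL_\alpha(g^{-1}[V],V)$ holds for all open $V$. Zero and limits are clear.
The claim for $\alpha$ gives $g\subseteq f^{(\alpha)}$, so b) yields it for $\alpha+1$.

\item[d)] We use induction on $k\geq1$, for all $X,Y$ at once. By a), $g:=f^{(k-1)}$ is total;
by c), it suffices to prove it strongly continuous. Let $(x,y)\in g$ and
$V:=\ball(y,\varepsilon)$, and take open $U\ni x$ with $\LL_{k-1}(U,V)$.
We claim that $g(x')$ meets $\cball(y,\varepsilon)$ for every $x'\in U$.

Pick $z\in g(x')$ and suppose $z\notin\cball(y,\varepsilon)$. Since $(x',z)$ is a point
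of continuity, $f$ has a value outside $\cball(y,\varepsilon)$ at every point of some open
$U'$ with $x'\in U'\subseteq U$. Hence $f\cap(U'\times V):U'\toto V$ has at most $k-1$
values at each point. It also satisfies $\LL_{k-1}(U',V)$ and in particular is total.
For $k=1$ this is impossible. For $k>1$ the induction hypothesis gives $\LL_k(U',V)$,
and so $g(x')$ meets $V$ by a).
\qed\end{enumerate}
\end{proof}

\subsection{Lifting and Relative Computability}
Definition~\ref{d:Lift}a) mentions no metric, and the next theorem needs none on $X$.
Its Item~c) keeps the hypothesis on $f$ from Fact~\ref{f:Known}b), while admitting all
domains and all Hausdorff codomains.

\begin{theorem}\label{t:Lifting}
Let $X,Y$ be admissibly represented. Every relatively computable $f:X\toto Y$
lifts sequences. The converse holds in each of the following cases:
\begin{enumerate}
\item[a)] $Y$ is metric and $f$ is pointwise complete.
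\item[b)] $Y$ has a total admissible representation and $f$ is pointwise closed.
\item[c)] $Y$ is Hausdorff and $f$ maps compact sets to compact sets.
\item[d)] $Y$ is metric and every $f(x)$ has at most $k$ elements. Here it suffices
that the $\gamma$-sequences with $\gamma\leq\omega^k$ have lifts.
\end{enumerate}
\end{theorem}
\begin{proof}
Each countable $[0,\gamma]$ embeds into $\Baire$, so necessity follows from
Observation~\ref{o:Selection}. For the converse let $\xi:Z\to X$ be admissible.
Then $F:=f\circ\xi:Z\toto Y$ inherits the lifting hypothesis, and we need a continuous
selection of $F$. Note that $Y$ is separable.
\begin{enumerate}
\item[a)] By Lemma~\ref{l:Lift}c), $F$ has a strongly continuous tightening.
Its pointwise closure in the completion of $Y$ is still strongly continuous, and
is contained in $F$ because each $F(z)$ is complete. Apply Fact~\ref{f:Michael}.

\item[b)] Let $\upsilon:\Baire\to Y$ be admissible. Then
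$\upsilon^{-1}\circ F:Z\toto\Baire$ is pointwise closed. It lifts sequences, because each
lift for $F$ factors through $\upsilon$. By a) it has a continuous selection,
which we compose with $\upsilon$.

\item[c)] As a continuous image of a separable metric space, $Y\times Y$ is
hereditarily Lindel\"of. So the complement of its diagonal is a countable union of open
rectangles. Their sides generate a coarser, second countable Hausdorff topology; call
the resulting space $Y_0$. The two topologies agree on each compact subset of $Y$.
Let $\Gamma$ be the closure of $F$ in $Z\times Y_0$ and $\pi:\Gamma\to Z$ the projection.
We show that $\Gamma$ is metrizable.

Consider $(z_n,y_n)\in\Gamma$ with $z_n\to z\in Z$. Choose $(z_{n,m},y_{n,m})\in F$
tending to $(z_n,y_n)$ as $m\to\infty$, with $d(z_{n,m},z_n)\leq2^{-n-m}$.
The points $z$, $z_n$, $z_{n,m}$ form a compact set $C$. So $F[C]$ is compact, hence
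closed in $Y_0$, and contains all $y_n$. Therefore $(z_n,y_n)$ has a subsequence converging
in $\Gamma$. By second countability, $\pi$ is thus a closed map with compact fibres.

Now let $W\subseteq\Gamma$ be open, $w\in W$, and $z:=\pi(w)$. There are disjoint open sets
$O\ni w$ and $O'\supseteq\pi^{-1}(z)\setminus W$. Since $\pi$ is closed, some clopen
$U\ni z$ has $\pi^{-1}[U]\subseteq W\cup O'$. The closure of $O\cap\pi^{-1}[U]$ then lies in $W$.
So $\Gamma$ is regular, and metrizable by Urysohn's theorem.

The relation $z\mapsto\{z\}\times F(z)$ from $Z$ to $\Gamma$ has compact values and lifts
sequences. Thus a) provides a selection $s$ of $F$ that is continuous into $Y_0$.
If $z_n\to z$, then $s(z)$ and all $s(z_n)$ lie in one compact subset of $Y$.
Hence $s(z_n)\to s(z)$ in $Y$ as well.

\item[d)] Splitting intervals as in the proof of Lemma~\ref{l:Lift}b) shows that $F$ satisfies
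$\LL_k(Z,Y)$. Apply Lemma~\ref{l:Lift}d) and then a).
\qed\end{enumerate}
\end{proof}
The first example below shows that strongly continuous tightenings cannot replace lifts here.
The second refutes the natural common generalization of a) and c), namely to compact values
in a Hausdorff space. Its set $E$ is borrowed from \cite[Example~7.2]{BH}.

\begin{myexample}\label{x:Nonmetric}
\begin{enumerate}
\item[a)] Give $\IR[t]$ the inductive limit topology of its finite-dimensional subspaces.
The familiar relation $p\mapsto\{n\in\IN:n\geq\deg p\}$ is relatively computable but
has no point of continuity.
\item[b)] There is a pointwise finite relation, from a compact metric space to a countable
admissibly represented Hausdorff space, that lifts sequences but is not relatively computable.
\end{enumerate}
\end{myexample}
\begin{proof}
\begin{enumerate}
\item[a)] The degree is bounded on compact sets, so all sequences have constant lifts.
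It is unbounded on every nonempty open set.
\item[b)] Let $X:=\{0,1\}^*\cup\Cantor$, where finite words are isolated and the
extensions of a finite word form a basic open set. This space is compact and embeds into
$\Baire$. Fix a countable dense $Q\subseteq\Cantor$ with complement $Q'$, and put
\[ E:=(Q\times Q')\cup(Q'\times Q),\qquad
W:=E\cup\{(t,u):t,u\in\{0,1\}^*,\;|t|=|u|\}\subseteq X\times X. \]
Let $q:W\to Y$ be the quotient map collapsing $E$ to a point $*$. All other points of $Y$ are
clopen, so $Y$ is Hausdorff and admissibly represented.
Since $Q$ and $Q'$ are dense, $G(x):=W\cap(\{x\}\times X)$ defines a strongly continuous
$G:X\toto W$. Hence $f:=q\circ G$ lifts sequences. It is pointwise finite.

If $f$ were relatively computable, it would have a continuous selection $s$.
Let $C$ be the set of accumulation points in $X\times X$ of $\{s(t):t\in\{0,1\}^*\}$.
It is a compact subset of $\Cantor\times\Cantor$ whose first projection is $\Cantor$.
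Suppose $w\in C\setminus E$, and take distinct words $t_n$ with $s(t_n)\to w$ in $X\times X$.
The set of these $s(t_n)$ is closed in $W$ and misses $E$; so it is closed in $Y$ and misses $*$.
But $(t_n)$ converges to an infinite word, which forces $s(t_n)\to*$ in $Y$.
This contradiction shows $C\subseteq E$. Now $Q'=\bigcup_{y\in Q}\{x:(x,y)\in C\}$ is $F_\sigma$,
contradicting Baire's theorem.
\qed\end{enumerate}
\end{proof}

\subsection{The Criterion Requires a Total Representation}
Among Hausdorff spaces, the hypothesis of Theorem~\ref{t:Lifting}b) is exact:

\begin{theorem}\label{t:Codomain}
For an admissibly represented Hausdorff space $Y$ the following are equivalent:
\begin{enumerate}
\item[i)] Every pointwise closed relation from an admissibly represented space to $Y$ that
lifts sequences is relatively computable.
\item[ii)] $Y$ has a total admissible representation.
\end{enumerate}
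\end{theorem}
For countably based $Y$, Condition~ii) means being quasi-Polish \cite{deBrecht}.
That case amounts to the theorem of \person{de Brecht}, \person{Pauly} and \person{Schr\"oder}
on overt choice \cite{Overt}, which also suggested the idea of running a realizer
on growing finite sets. In general the two questions differ: $\IR[t]$ satisfies ii),
yet its overt choice is discontinuous \cite{Overt}.

\begin{proof}
Only i)$\Rightarrow$ii) remains, and we may suppose that $Y$ has at least two points.
Let $\upsilon:D\to Y$ be admissible, and let $N_0,N_1,\ldots$ enumerate the nonempty
intersections of $D$ with cylinders. A \emph{list} of a nonempty $A\subseteq D$ is a
$z\in\Baire$ with range $\{i:N_i\cap A\neq\emptyset\}$. It determines the closure $G(z)$ of $A$
in $D$. On the set $Z$ of all lists, $G:Z\toto D$ is strongly continuous.
Hence $z\mapsto\overline{\upsilon[G(z)]}$ lifts sequences, and by i) it has a continuous
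selection $c:Z\to Y$. In particular $c(z)\in\upsilon[A]$ whenever $z$ lists a finite set $A$.

We build a tree of words $s\in\IN^*$. Each node carries a nonempty clopen $U_s\subseteq D$, a
finite $Q_s\subseteq D$, and a word $w_s$. Each node but the root also carries $p_s\in U_s$ and
an extension $z_s\in Z$ of $w_s$. We maintain the following:
\begin{enumerate}
\item[(A)] If $i$ occurs in $w_s$, then $N_i$ meets $Q_s$ or contains $U_s$.
\item[(B)] $c(z)\notin\upsilon[Q_s]$ for every $z\in Z$ extending $w_s$.
\item[(C)] Except at the root, $c(z_s)=\upsilon(p_s)$ and $\diam U_s\leq2^{-|s|}$.
\end{enumerate}
The root carries $D$, the empty set, and the empty word. A node $s$ is a leaf if $\upsilon$ is
constant on $U_s$; the root is not a leaf.

Let $s$ be a node that is not a leaf, and let $p\in U_s$. Pick $q\in U_s$ with
$\upsilon(q)\neq\upsilon(p)$. By (A), $w_s$ extends to a list $z$ of $Q_s\cup\{p\}$; and
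$c(z)=\upsilon(p)$ by (B). Take a prefix $w$ of $z$, longer than $w_s$, such that
\begin{itemize}
\item $c$ omits the value $\upsilon(q)$ on all extensions of $w$ in $Z$,
\item $w$ contains every $i\leq|s|$ for which $N_i$ meets $Q_s$, and
\item $w$ contains some $i$ with $p\in N_i$ and $\diam N_i\leq2^{-|s|-1}$.
\end{itemize}
Let $U$ be the intersection of $U_s$ with all $N_i\ni p$ such that $i$ occurs in $w$.
The data $(U,Q_s\cup\{q\},w,p,z)$ satisfy (A)--(C) for a child of $s$. As $p$ varies, the sets $U$
cover $U_s$. Countably many of them do so, and we assign their data to the children $s0,s1,\ldots$,
with repetitions if necessary.

For $b\in\Baire$ let $z(b):=z_s$ if $b$ passes through a leaf $s$, and
$z(b):=\bigcup_n w_{b|n}$ otherwise. In the second case $z(b)$ is a list of
$\bigcup_n Q_{b|n}$. Indeed, all required indices occur by the choice of $w$. No others occur,
by (A) and because $U_{b|n}$ contains a point of $Q_{b|(n+1)}$.
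Since $z(b)$ extends $w_s$ for each node $s$ on $b$, the map $b\mapsto z(b)$ is continuous.
So is $\eta:\Baire\to Y$, $\eta(b):=c(z(b))$.

Given $p\in D$, descend the tree by always taking the first child whose clopen set contains $p$,
and append zeros after a leaf. This defines a continuous $\Phi:D\to\Baire$. Put $b:=\Phi(p)$.
If $b$ passes through a leaf $s$, then $\eta(b)=\upsilon(p_s)=\upsilon(p)$.
Otherwise $p_{b|n}\to p$ and $z_{b|n}\to z(b)$. Then $\upsilon(p_{b|n})=c(z_{b|n})$ converges
to both $\upsilon(p)$ and $\eta(b)$, and these agree because $Y$ is Hausdorff.
Thus $\upsilon=\eta\circ\Phi$, which makes $\eta$ admissible.
\qed\end{proof}

\section{Transfinitely Iterated Henkin-Continuity}
We return to uniform notions. From now on $(X,d)$ and $(Y,e)$ are separable metric spaces.

\begin{definition}\label{d:Depth}
For $f:X\toto Y$, $A\subseteq X$ and $C\subseteq Y$, let $\HH_0(A,C)$ mean $A\subseteq f^{-1}[C]$.
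Let $\HH_{\alpha+1}(A,C)$ mean
\[ \left(\begin{array}{cc}\forall\varepsilon>0&\exists\delta>0\\
\forall x\in A\;&\exists y\in f(x)\cap C\end{array}\right)\;
\HH_\alpha\big(\ball(x,\delta),\ball(y,\varepsilon)\big), \]
that is, $y=\sigma(x)$ depends only on $x$, and $\delta$ only on $\varepsilon$.
At limit ordinals take the conjunction of all earlier conditions.
Say that $f$ has \textsf{Henkin depth $\alpha$} if $\HH_\alpha(X,Y)$ holds.
\end{definition}
Finite depth $\ell$ is the $\ell$-fold Henkin-continuity of \cite{PZ}.
Depth $\omega$ is merely the conjunction of these, and must be distinguished from
Formula~(\ref{e:Omega}).

\begin{lemma}\label{l:Depth}
Let $\alpha$ be countable.
\begin{enumerate}
\item[a)] $\HH_\alpha(A,C)$ is preserved by shrinking $A$, enlarging $C$, and decreasing $\alpha$.
Depth $\alpha$ is preserved by restricting $f$ to a subspace of $X$.
\item[b)] Let $\eta>0$ and let $f'$ contain all $(x,y)\in f$ with $\dist(x,A)<\eta$.
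If $f$ satisfies $\HH_\alpha(A,C)$, so does $f'$.
\item[c)] For open $U$ and $V$, $\HH_\alpha(U,V)$ implies $\LL_\alpha(U,V)$.
\item[d)] If $f_n:\IR\toto[0,c_n]$ have depth $\alpha$ and $\sum_nc_n<\infty$, then
$f(x):=\{\sum_ny_n:y_n\in f_n(x)\}$ has depth $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
All items are proved by induction, with trivial zero and limit steps. Item~a) is immediate.
\begin{enumerate}
\item[b)] By a) we may take $\delta\leq\eta/2$. Apply the induction hypothesis to
$\ball(x,\delta)$ and $\eta/2$.
\item[c)] If $\sigma$ witnesses $\HH_{\alpha+1}(U,V)$, the induction hypothesis gives
$(x,\sigma(x))\in f^{(\alpha)}$ for $x\in U$. Apply Lemma~\ref{l:Lift}b).
\item[d)] We show for $\beta\leq\alpha$: if each $f_n$ satisfies $\HH_\beta(A,C_n)$ with
$C_n\subseteq[0,c_n]$, then $f$ satisfies $\HH_\beta(A,\sum_nC_n)$.
In the step to $\beta+1$ add the witnesses, $\sigma:=\sum_n\sigma_n$. Given $\varepsilon$,
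choose $M\geq1$ with $\sum_{n\geq M}c_n<\varepsilon/2$. Let $\delta$ be the least of the radii
that $f_0,\ldots,f_{M-1}$ provide for $\varepsilon/(2M)$. For $x\in A$ put
$C_n':=\ball(\sigma_n(x),\varepsilon/(2M))\cap[0,c_n]$ if $n<M$, and $C_n':=[0,c_n]$ otherwise.
Each $f_n$ satisfies $\HH_\beta(\ball(x,\delta),C_n')$; for $n\geq M$ this is because it has
depth $\alpha$. Since $\sum_nC_n'\subseteq\ball(\sigma(x),\varepsilon)$, the induction
hypothesis finishes the step.
\qed\end{enumerate}
\end{proof}

\subsection{No Countable Depth Suffices}
The next construction continues the two-sided staircases of \cite{PZ} into the transfinite.
It also shows that the bound $\omega^k$ in Theorem~\ref{t:Lifting}d) is optimal.

\begin{theorem}\label{t:Hierarchy}
\begin{enumerate}
\item[a)] For each countable $\alpha$, some compact relation $[0,1]\toto[0,1]$ has Henkin
depth $\alpha$ but violates $\LL_{\alpha+1}$. It therefore neither has depth $\alpha+1$ nor is
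relatively computable.
\item[b)] For each $k\geq1$, some relation $[0,1]\toto[0,1]$ with at most $k$ values at each
point has Henkin depth $k-1$ but is not relatively computable.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item[a)] We construct $F_\alpha:\IR\toto[0,1]$ of depth $\alpha$, with closed graph and with
$F_\alpha(x)=\{0\}$ for $|x|>1$, that violates $\LL_{\alpha+1}((-2,2),[0,1])$.
Restricting to $[-2,2]$ and rescaling then gives the claim.

Let $F_0$ be the closure of the graph of the indicator function of $[-1,1]$.
It has no point of continuity over $x=1$, so Lemma~\ref{l:Lift}a) applies.
For $\alpha>0$ choose $\alpha_1\leq\alpha_2\leq\cdots<\alpha$ with $\sup_n(\alpha_n+1)=\alpha$, and put
\[ g_n(x):=4^{-n}F_{\alpha_n}(4^{n+1}x-4),\qquad h_M:=\sum\nolimits_{n\geq M}g_n\qquad(n,M\geq1). \]
The relation $g_n$ vanishes outside $4^{-n-1}\cdot[3,5]$, and the larger intervals
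$J_n:=4^{-n-1}\cdot(2,6)$ are pairwise disjoint. So $h_M$ has closed graph and values in
$[0,4^{-M}]$, and it can differ from $h_1$ only where $3\cdot4^{-M}\leq x\leq5/16$. Define
\[ F_\alpha(x):=h_1(x)\cup\big(1-h_1(-x)\big)\text{ for }|x|\leq1,\qquad
F_\alpha(x):=\{0\}\text{ for }|x|>1. \]
Its graph is closed.

To obtain depth $\alpha$, we establish depth $\beta+1$ for each $\beta<\alpha$.
Select $\sigma(x):=1$ for $0<x\leq1/2$ and $\sigma(x):=0$ elsewhere. Given $\varepsilon$, choose
$M$ with $4^{-M}<\varepsilon$ and $\alpha_M\geq\beta$, and let $\delta:=4^{-M-1}$.
Depth is invariant under affine changes of either coordinate, so $h_M$ has depth $\beta$ by
Lemma~\ref{l:Depth}d). For all $x'\in\ball(x,2\delta)$ we have
\[ F_\alpha(x')\supseteq h_M(x')\text{ if }\sigma(x)=0,\qquad
F_\alpha(x')\supseteq1-h_M(-x')\text{ if }\sigma(x)=1. \]
By Lemma~\ref{l:Depth}a+b), $F_\alpha$ satisfies
$\HH_\beta(\ball(x,\delta),\ball(\sigma(x),\varepsilon))$, as required.

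Now suppose that $F_\alpha$ satisfies $\LL_{\alpha+1}((-2,2),[0,1])$.
Lemma~\ref{l:Lift}a) at $x=0$ gives $y\in\{0,1\}$ and $\delta\in(0,1)$ with
$\LL_\alpha(\ball(0,\delta),\ball(y,1/2))$. Within this rectangle, $F_\alpha$ is $h_1$ or its
mirror image. For large $n$ we have $J_n\subseteq\ball(0,\delta)$, and $h_1=g_n$ on $J_n$.
So $F_{\alpha_n}$ satisfies $\LL_\alpha((-2,2),[0,1])$, although $\alpha\geq\alpha_n+1$:
a contradiction.

\item[b)] Start from the indicator function itself instead of its closure.
Each of the $k-1$ steps adds at most one value, and the two arguments above did not use closedness.
\qed\end{enumerate}
\end{proof}

\subsection{No Borel Condition Characterizes Relative Computability}
Formula~(\ref{e:Omega}) begins by quantifying over a sequence of radii, and one may hope for
a criterion of lower descriptive complexity. There is none. Equip the compact subsets of $[0,1]^2$
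with the Hausdorff metric. Hardness refers to Borel reductions, and we use the fact that the
trees on $\IN$ with an infinite branch form a $\mathbf{\Sigma}^1_1$-complete set \cite[27.1]{Kechris}.

\begin{theorem}\label{t:Analytic}
\begin{enumerate}
\item[a)] Let $\mathcal A$ be a set of compact relations $[0,1]\toto[0,1]$ that contains all
relatively computable ones and whose members all have Henkin depth~$1$.
Then $\mathcal A$ is $\mathbf{\Sigma}^1_1$-hard, and in particular not Borel.
\item[b)] The relatively computable compact relations $[0,1]\toto[0,1]$ form a
$\mathbf{\Sigma}^1_1$-complete set.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item[a)] Let $P:=\{0\}\cup\{1/m:m\geq1\}$ and $S:=P\cup(-P)$. The spaces $K:=S^\IN$ and
$M:=P^\IN\times\{-1,1\}^\IN$ are compact, metrizable and zero-dimensional. We identify them
with subspaces of $[0,1]$ and use the inherited metrics. For a nonempty tree $T\subseteq\IN^*$, let
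$C_T$ consist of those $a\in P^\IN$ such that, for every $n$,
\[ a_0,\ldots,a_{n-1}>0\quad\Rightarrow\quad(1/a_0-1,\ldots,1/a_{n-1}-1)\in T. \]
It contains the zero sequence. It contains an everywhere positive sequence iff $T$ has an
infinite branch. Define $f_T:K\toto M$ and $r:[0,1]\toto K$ by
\begin{align*}
f_T(t)&:=\{(a,u)\in M:a\in C_T,\;u_k\cdot(t_k+a_k)\geq0\text{ for all }k\},\\
r(x)&:=\{t\in K:|x-t|\leq2\dist(x,K)\}.
\end{align*}
Both are total, and $F_T:=f_T\circ r$ agrees with $f_T$ on $K$.
The set $\{(T,x,y):y\in F_T(x)\}$ is compact. So each $F_T$ is compact, and $T\mapsto F_T$ is upper
semicontinuous, hence Borel. We show that $F_T\in\mathcal A$ iff $T$ has an infinite branch.

Suppose $a\in C_T$ is everywhere positive. Let $u_k(t):=1$ if $t_k\geq-a_k$, and $u_k(t):=-1$
otherwise. Since $-a_k$ is isolated in $S$, the map $t\mapsto(a,u(t))$ is a continuous selection
of $f_T$. Making the inequality in the definition of $r$ strict for $x\notin K$ yields a strongly
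continuous tightening of $r$. Indeed the condition is open off $K$, while $|t-x|\leq3|x'-x|$ for
$x\in K$ and $t\in r(x')$. So $r$ is relatively computable by Fact~\ref{f:Known}a), and hence so is $F_T$.

Conversely let $F_T$, and thus $f_T$, have depth $1$, with witnesses $\sigma$ and $\delta(\varepsilon)$.
Choose $\varepsilon_k>0$ such that points of $M$ at distance below $\varepsilon_k$ share the
coordinate $u_k$. Changing the sign of $t_k$ is a continuous self-map of $K$ that fixes all points with
$t_k=0$. By compactness there is $b_k\in P\setminus\{0\}$ such that it moves all points with
$|t_k|\leq b_k$ by less than $\delta(\varepsilon_k)$.
Let $t:=(-b_k)_k$ and $(a,u):=\sigma(t)$. Fix $k$ and obtain $t'$ from $t$ by changing the sign of $t_k$.
Every $(a',u')\in f_T(t')$ has $u_k'=1$, and one of them lies within $\varepsilon_k$ of $(a,u)$.
So $u_k=1$, which forces $a_k\geq b_k$. Thus $a\in C_T$ is everywhere positive.

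\item[b)] The signed digit representation $\xi:D\to[0,1]$ is admissible and has compact domain
\cite{Weihrauch}. So the continuous maps $s:D\to[0,1]$ form a Polish space. The condition
``$(\xi(p),s(p))\in f$ for all $p$'' is closed in $(f,s)$. By Observation~\ref{o:Selection},
its projection is the set in question. Hardness is a).
\qed\end{enumerate}
\end{proof}

\subsection{Removing Compactness: the Main Result}
A continuous function becomes uniformly continuous under a suitable \emph{compatible} metric
on its domain, that is, one inducing the same topology. Relations behave likewise.

\begin{lemma}\label{l:Metric}
If $f:X\toto Y$ lifts sequences, then it satisfies Formula~(\ref{e:Omega}) for some compatible
metric on $X$.
\end{lemma}
\begin{proof}
Let $g$ be a strongly continuous tightening (Lemma~\ref{l:Lift}c).
We build a tree whose nodes are pairs $(u,V)$, with $u:X\to[0,1]$ continuous, $V\subseteq Y$ open,
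and $\{u>0\}\subseteq g^{-1}[V]$. The root, on level $0$, is $(1,Y)$.

Consider a node $(u,V)$ on level $\ell$. The closed set $\{u\geq1/2\}$ is covered by the open sets
$\{u>0\}\cap g^{-1}[V']$, where $V'\subseteq V$ is open of diameter at most $2^{-\ell-1}$.
By paracompactness of $X$ and Urysohn's lemma, there are continuous functions $u':X\to[0,1]$,
each vanishing outside one of these open sets, such that the sets $\{u'>0\}$ form a locally
finite family and the sets $\{u'=1\}$ cover $\{u\geq1/2\}$.
The resulting pairs $(u',V')$ are the children of $(u,V)$.

By induction, on every level the sets $\{u>0\}$ are locally finite and the sets $\{u=1\}$ cover $X$.
Hence $d_\ell(x,x'):=\sup|u(x)-u(x')|$, taken over level $\ell$, is a continuous pseudometric bounded
by $1$. So $d':=d+\sum_{\ell\geq1}2^{-\ell}d_\ell$ is a compatible metric. Put $\delta_\ell:=2^{-\ell-1}$.

In round $\ell$ the strategy picks a node $(u_\ell,V_\ell)$ on level $\ell$ with $u_\ell(x_\ell)=1$,
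and answers with some $y_\ell\in g(x_\ell)\cap V_\ell$. Whenever possible it picks a child of the
previous node. If $d'(x_\ell,x_{\ell+1})\leq\delta_\ell$, then $u_\ell(x_{\ell+1})\geq1/2$, so
this is possible. In that case $y_\ell$ and $y_{\ell+1}$ both lie in $V_\ell$, whose diameter is at
most $2^{-\ell}$.
\qed\end{proof}
For arbitrary value sets, the limit of the answers may escape from $f$.
The remedy, as in the Wadge game for relations \cite{NP}, is to add to the second line of
Formula~(\ref{e:Omega}) the conjunct
\begin{equation}\label{e:Limit}
\Big(\bigwedge\nolimits_\ell x_{\ell+1}\in\cball(x_\ell,\delta_\ell)\;\wedge\;
\lim\nolimits_\ell x_\ell\text{ exists}\Big)\;\rightarrow\;
\lim\nolimits_\ell y_\ell\text{ exists and lies in }f(\lim\nolimits_\ell x_\ell).
\end{equation}

\begin{theorem}\label{t:Main}
Let $X,Y$ be separable metric spaces and $f:X\toto Y$ any relation.
\begin{enumerate}
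\item[a)] $f$ is relatively computable iff, for some compatible metric on $X$, it satisfies
Formula~(\ref{e:Omega}) with the additional conjunct~(\ref{e:Limit}).
\item[b)] If $f$ is pointwise complete, the following are equivalent:
\begin{enumerate}
\item[i)] $f$ is relatively computable.
\item[ii)] For some compatible metric on $X$, $f$ is $\omega$-fold Henkin-continuous.
\item[iii)] For some compatible metric on $X$, $f$ has every countable Henkin depth.
\item[iv)] $f$ lifts sequences.
\end{enumerate}
\item[c)] If every $f(x)$ has at most $k$ elements, then $f$ is relatively computable iff it is
$k$-fold Henkin-continuous for some compatible metric on $X$.
\item[d)] Suppose that every continuous map from $X$ to a separable metric space is uniformly
continuous, as is the case for compact $X$. Then a), b) and c) hold with the given metric in place
of `some compatible metric'.
\end{enumerate}
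\end{theorem}
In particular, the equivalence of Fact~\ref{f:Known}b) holds on all compact metric spaces, with
closed values as the only hypothesis on the relation:

\begin{corollary}\label{c:Main}
Let $X$ be a compact metric space and $Y$ a complete separable one.
An arbitrary relation $f:X\toto Y$ is $\omega$-fold Henkin-continuous iff its pointwise closure
$\bar f:x\mapsto\overline{f(x)}$ is relatively computable.
\end{corollary}

\begin{proof}[Theorem~\ref{t:Main}]
Call a finite or infinite play \emph{legal} if all its moves satisfy
$x_{\ell+1}\in\cball(x_\ell,\delta_\ell)$.
\begin{enumerate}
\item[a)] Let $\xi:D\to X$ be the Cauchy representation. By its definition, its graph is closed in
$\Baire\times X$. Suppose $s$ is a continuous selection of $f\circ\xi$, and consider
\[ \hat f:X\toto\Baire\times Y,\qquad\hat f(x):=\{(p,s(p)):\xi(p)=x\}, \]
with the maximum metric on the codomain. It lifts sequences because $\xi$ is admissible.
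Lemma~\ref{l:Metric} gives a metric, radii, and a strategy for $\hat f$.
The second components of its answers form a strategy witnessing Formula~(\ref{e:Omega}) for $f$.
In a legal play with $x_\ell\to x$, the answers have the form $(p_\ell,s(p_\ell))$, where
$\xi(p_\ell)=x_\ell$ and $(p_\ell)$ is Cauchy. Its limit $p$ satisfies $\xi(p)=x$.
So $s(p_\ell)\to s(p)\in f(x)$, which is (\ref{e:Limit}).

Conversely take a metric $d'$, radii, and a strategy. Every open cover of $D$ is refined by a clopen
partition. So there are locally constant maps $x_\ell:D\to X$ with
\[ d'\big(x_\ell(p),\xi(p)\big)<\tfrac12\min\{\delta_1,\ldots,\delta_\ell,2^{-\ell}\}. \]
For each $p$ they form a legal play converging to $\xi(p)$. The answers $y_\ell(p)$ are locally
constant in $p$. By (\ref{e:Limit}) they converge to a point of $f(\xi(p))$, and by (\ref{e:Omega})
they do so uniformly. Their limit is a continuous selection of $f\circ\xi$.

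\item[b)] The implication i)$\Rightarrow$ii) is contained in a), iii)$\Rightarrow$iv) follows from
Lemma~\ref{l:Depth}c), and iv)$\Rightarrow$i) is Theorem~\ref{t:Lifting}a).
We prove ii)$\Rightarrow$iii), keeping the metric.

Fix radii and a strategy. For a legal play $\pi$ of length $\ell\geq1$ that follows the strategy, put
$A_\pi:=\cball(x_\ell,\delta_\ell)$ and $C_\pi:=\cball(y_\ell,2^{1-\ell})$. For the empty play put
$A_\pi:=X$ and $C_\pi:=Y$. We show $\HH_\alpha(A_\pi,C_\pi)$ for all $\pi$ by induction on $\alpha$.

Given $x\in A_\pi$, continue $\pi$ by playing $x$ forever, and let $\pi_k$ denote the first $k$ rounds.
The answers $y_k$ with $k>\ell$ form a Cauchy sequence in the complete set $f(x)$.
Its limit $\sigma(x)$ lies in $f(x)\cap C_\pi$ and satisfies $e(\sigma(x),y_k)\leq2^{1-k}$.
This settles $\alpha=0$, and limits are trivial. For the successor step, given $\varepsilon$, choose
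$k>\ell$ with $2^{2-k}<\varepsilon$ and let $\delta:=\delta_k$, which does not depend on $x$. Then
$\ball(x,\delta)\subseteq A_{\pi_k}$ and $C_{\pi_k}\subseteq\ball(\sigma(x),\varepsilon)$.
The induction hypothesis for $\pi_k$ and Lemma~\ref{l:Depth}a) complete the step.

\item[c)] Necessity follows from b). Sufficiency follows from Lemma~\ref{l:Depth}c) and
Theorem~\ref{t:Lifting}d).

\item[d)] For any compatible $d'$, the identity $(X,d)\to(X,d')$ is uniformly continuous.
So a strategy for $d'$ also works for $d$, with or without (\ref{e:Limit}), once the radii are
small enough. The other implications above did not change the metric.
\qed\end{enumerate}
\end{proof}

\begin{proof}[Corollary~\ref{c:Main}]
Formula~(\ref{e:Omega}) passes from $f$ to the pointwise complete relation $\bar f$, which is then
relatively computable. For the converse apply the theorem to $\bar f$ and the metric $2e$.
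This gives a strategy with steps of size at most $2^{-\ell-1}$ in the metric $e$.
Replace each answer $y_\ell$ that lies in $\bar f(x_\ell)$ by a point of $f(x_\ell)$ within
$2^{-\ell-2}$. The steps then have size at most $2^{-\ell}$.
\qed\end{proof}
Neither the hypothesis on the values in b) nor the one on the domain in d) can be relaxed:

\begin{myexample}\label{x:Sharp}
\begin{enumerate}
\item[a)] Let $S$ be any non-closed subset of a complete separable $Y$, and $y\in\overline S\setminus S$.
Put $f(0):=S$ and $f(x):=\{y\}$ for $0<x\leq1$. Then $f$ satisfies Formula~(\ref{e:Omega}) but is not
relatively computable.
\item[b)] If $X$ violates the hypothesis of Theorem~\ref{t:Main}d), then some relatively computable
function on $X$ violates Formula~(\ref{e:Omega}) for the given metric.
\end{enumerate}
\end{myexample}
\begin{proof}
In a), $\bar f$ has a constant selection, whereas the sequence $1/n\to0$ has no lift for $f$.
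For b), playing $x$ for $\ell$ rounds and then any $x'\in\cball(x,\delta_\ell)$ shows that a function
satisfying Formula~(\ref{e:Omega}) is uniformly continuous.
\qed\end{proof}

\section{Conclusion}
Compactness is inessential to the characterization of relative computability by Henkin-continuity.
In the domain it only makes the choice of metric irrelevant. In the values it can be replaced by
completeness, or dispensed with at the price of Conjunct~(\ref{e:Limit}).
The infinitary formula itself is essential: for complete values it is the conjunction of a strict
hierarchy of length $\omega_1$, whose $k$-th level settles the relations with at most $k$ values.

Outside metric spaces we have not characterized \emph{all} relatively computable relations, and
Example~\ref{x:Nonmetric}b) shows that lifting sequences cannot do so even for finite values.
In that example, however, the number of values is unbounded.

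\begin{myquestion}
Does Theorem~\ref{t:Lifting}d) hold for every admissibly represented Hausdorff codomain?
\end{myquestion}

\end{document}
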